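\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sCup}{\mathsf{Cup}}
\newcommand{\sCap}{\mathsf{Cap}}
\newcommand{\sId}{\mathsf{Id}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
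\newcommand{\PD}{\mathit{PD}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Sh}{\widehat{S}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}

\title{Concordance surgery and the unperturbed sutured Floer TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{57R58; 57R55; 57K18}
\keywords{Heegaard Floer homology, concordance surgery, sutured manifolds}

\begin{abstract}
We give a short proof of the concordance surgery formula of Juh\'asz and Zemke.
We glue a 4-ball to the piece inserted by the surgery, and read off the
coefficients of the graded Lefschetz number from the ordinary cobordism maps of
the resulting manifold. This avoids both perturbed sutured Floer homology and
the computation of the sutured trace and cotrace maps.
\end{abstract}

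\maketitle

\section{Introduction}

The knot surgery of Fintushel and Stern~\cite{FS} replaces a neighborhood of a
square-zero torus $T$ in a 4-manifold $X$ with the product of a circle and a
knot exterior. Under suitable hypotheses, it multiplies the Seiberg--Witten
invariant by the Alexander polynomial. Mark~\cite{Mark} proved the same, modulo
two, for the invariant of Ozsv\'ath and Szab\'o~\cite{OSTriangles}.

Throughout, manifolds are smooth and oriented, 4-manifolds called $X$ or $V$ are
connected, and $\F = \F_2$. When $X$ is closed and $b_2^+(X) \ge 2$, the
Ozsv\'ath--Szab\'o invariant consists of numbers $\Phi_{X,\frs} \in \F$ for
$\frs \in \Spin^c(X)$, of which finitely many are non-zero. Given a basis
$\bb = (b_1,\dots,b_n)$ of $H^2(X;\R)$ and a base $\Spin^c$ structure $\frs_0$,
we collect them in the finite sum
\[
\Phi_{X;\bb} := \sum_{\frs \in \Spin^c(X)} \Phi_{X,\frs} \cdot
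\prod_{i=1}^n z_i^{\langle (\frs-\frs_0) \cup b_i, [X] \rangle}.
\]

Concordance surgery, also due to Fintushel and Stern (see~\cite{Akbulut}),
starts from a concordance $\cC = (I \times Y, A)$ from a knot $K$ to itself,
where $Y$ is an integer homology sphere. Identifying the ends of $I \times Y$
turns $A$ into a torus in $S^1 \times Y$, whose exterior we call $W_\cC$. Let
$X_\cC$ be any manifold obtained by replacing a neighborhood $T \times D^2$ of
$T$ with $W_\cC$, so that $\partial D^2$ is glued to a Seifert longitude of~$K$.
The basis $\bb$ and the base structure $\frs_0$ carry over to $X_\cC$; see
Section~\ref{sec:topology}.

Once it is decorated with a pair of arcs joining its two ends, $\cC$ induces a
grading-preserving endomorphism $\Fh_\cC$ of $\HFKh(Y,K)$; see
\cite{JCob,JM16,JM18}. Our argument works for any choice of decoration. Over
$\F$, Lefschetz numbers are traces, so the graded Lefschetz number of this map
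is
\[
\Lef_z(\cC) := \sum_{i \in \Z} \tr(\pi_i \circ \Fh_\cC) \cdot z^i,
\]
where $\pi_i$ is the projection onto Alexander grading $i$. The purpose of this
paper is to give a simpler proof of the following result
\cite[Theorem~1.1]{JZ}.

\begin{thm}[Juh\'asz--Zemke]\label{thm:main}
Suppose $X$ is a closed 4-manifold with $b_2^+(X) \ge 2$, and $T \subset X$ is
an embedded torus of square zero whose class in $H_2(X;\R)$ is non-zero. Let
$\bb$ be a basis of $H^2(X;\R)$ with $\langle b_1,[T] \rangle = 1$ and
$\langle b_i,[T] \rangle = 0$ for $i > 1$. Then, for every self-concordance
$\cC$ of a knot in an integer homology sphere,
\[
\Phi_{X_\cC;\bb} = \Lef_{z_1}(\cC) \cdot \Phi_{X;\bb}.
\]
\end{thm}

The proof in \cite{JZ}, which is the only one we know of, cuts $W_\cC$ into a
cotrace cobordism, the exterior of the concordance, and a trace cobordism. It
has two large ingredients. One is the computation of the sutured trace and
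cotrace maps \cite[Theorem~1.1]{JZHandles}. The other is a version of the
sutured Floer TQFT perturbed by a 2-form, whose construction and naturality
occupy Sections~2, 6, and~7 of \cite{JZ}. The perturbation is what records the
variable $z$: the torus $T$ is parallel to $\partial W_\cC$, so ordinary
$\Spin^c$ structures on $W_\cC$ do not see it.

We keep the decomposition of $W_\cC$ and use neither ingredient. The first is
unnecessary because, in any TQFT, closing up a cobordism computes the trace of
its map, whatever the trace and cotrace maps are individually
(Lemma~\ref{lem:trace}). To remove the second, we glue a 4-ball to $W_\cC$ along
a Legendrian longitude of $K$. This does not change the sutured cobordism map,
for a formal reason (Lemma~\ref{lem:ball}). It does close up a Seifert surface
of $K$, and so it turns the Alexander grading into a Chern number. The ordinary
cobordism maps of the enlarged manifold, sorted by this Chern number, then give
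the coefficients of $\Lef_z(\cC)$ (Proposition~\ref{prop:model}).

Lemma~\ref{lem:trace} is the standard duality argument for a TQFT in the sense
of Atiyah~\cite{Atiyah}. Lemma~\ref{lem:ball} is related to Juh\'asz's theorem
that Weinstein cobordisms preserve the contact element~\cite{JCob}. The new step
is their use in Proposition~\ref{prop:model}. To pass from that example to a
general $X$, we follow the strategy of \cite[Section~5]{JZ}: the twisted Floer
homology of the 3-torus has rank one, as exploited earlier by Jabuka and
Mark~\cite{JabukaMark}, and conjugation symmetry fixes the normalization.
Twisted coefficients enter only in this step, and only for closed 3-manifolds.
No result of \cite{JZ} or \cite{JZHandles} is used.

\subsection{Organization}
Section~\ref{sec:sutured} recalls the sutured Floer TQFT and proves the two
lemmas. Section~\ref{sec:closed} states the facts we need about cobordisms of
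closed 3-manifolds. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Traces and Legendrian knots in the sutured Floer TQFT}
\label{sec:sutured}

\subsection{Sutured cobordism maps}
We omit sutures from the notation, and write $-M$ for $(-M,\gamma)$ when
$M = (M,\gamma)$. A cobordism $\cW = (W,Z,[\xi])$ from $M_0$ to $M_1$ is a
compact 4-manifold with $\partial W = -M_0 \cup Z \cup M_1$, together with a
positive contact structure $\xi$ on the \emph{vertical boundary} $Z$, for which
$\partial Z$ is convex and is divided by the sutures. The trivial cobordism
$\sId_M$ is $I \times M$, with the $I$-invariant contact structure on
$I \times \partial M$. If $N$ is a closed, connected 3-manifold, then $N(1)$
denotes the complement of a ball in $N$, with one suture, so that
$\SFH(N(1)) = \HFh(N)$. We set $\sB := S^3(1)$.

Juh\'asz~\cite{JCob} associates a map
$F_\cW \colon \SFH(M_0) \to \SFH(M_1)$ to each cobordism of balanced sutured
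manifolds. We use three of its properties; see also the summary in
\cite[Section~2.1]{JM18}.

\begin{enumerate}[label=(S-\arabic*), ref=S-\arabic*]
\item\label{S1} The maps form a TQFT \cite[Theorems~11.3 and~11.11]{JCob}. They
are natural under diffeomorphisms and respect composition, trivial cobordisms
induce the identity, disjoint unions go to tensor products, and
$\SFH(\emptyset) = \F$.

\item\label{S2} Suppose that $W$ and $Z$ are connected, and $M_1 = N_1(1)$. Then
$M_0 \cup -Z = N_0(1)$ for a closed, connected $N_0$, and $W$ can be viewed as a
cobordism from $N_0$ to $N_1$. By definition \cite[Section~10]{JCob},
\[
F_\cW = \Fh_W \circ \Gamma,
\]
where $\Fh_W$ is the Ozsv\'ath--Szab\'o map and
$\Gamma \colon \SFH(M_0) \to \HFh(N_0)$ is the gluing map of Honda, Kazez, and
Mati\'c~\cite{HKM}. The map $\Gamma$ depends only on $M_0$ and $(Z,\xi)$. A
collar of $N_0(1)$ in $W$ is a sutured cobordism $\cW^b$ from $M_0$ to $N_0(1)$,
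and $F_{\cW^b} = \Gamma$. If $M_0 = \emptyset$, then $\Gamma(1)$ is the contact
element.

\item\label{S3} The map $\Gamma$ respects $\Spin^c$ structures
\cite[Section~9]{JCob}. It sends the summand of a vector field $v$ on $M_0$ to
the summand of the field obtained by extending $v$ over $Z$ by a fixed field
normal to the contact planes.
\end{enumerate}

For a knot $K$ in a homology sphere $Y$, let $Y(K)$ be its exterior $E$ with two
meridional sutures. Then $\HFKh(Y,K) = \SFH(Y(K))$, and the summand of a
relative $\Spin^c$ structure $\underline{\frs}$ has Alexander grading
\begin{equation}\label{eq:alexander}
\tfrac12 \langle c_1(\underline{\frs}), [S] \rangle.
\end{equation}
Here $S$ is a Seifert surface, and the Chern class is taken relative to the
trivialization along $\partial E$ given by the meridians; see
\cite{JDecomp,HJS}.

\subsection{Traces}
Let $M$ be a balanced sutured manifold. Regarding both ends of $\sId_M$ as
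outgoing, or both as incoming, gives cobordisms
\[
\sCup \colon \emptyset \to M \sqcup -M \quad \text{and} \quad
\sCap \colon M \sqcup -M \to \emptyset.
\]

\begin{lem}\label{lem:trace}
Every endomorphism $g$ of $\SFH(M)$ satisfies
$\bigl(F_{\sCap} \circ (g \otimes \id) \circ F_{\sCup}\bigr)(1) = \tr(g)$.
\end{lem}

\begin{proof}
Write $F_{\sCup}(1) = \sum_j x_j \otimes y_j$, and set
$\varphi_j(x) := F_{\sCap}(x \otimes y_j)$. Gluing $\sCup$ to $\sCap$ along
$-M$ alone gives $\sId_M$. Hence $x = \sum_j \varphi_j(x)\, x_j$ for all $x$, by
\eqref{S1}. So $g$ is the sum of the maps $x \mapsto \varphi_j(x)\, g(x_j)$, and
its trace is $\sum_j \varphi_j(g(x_j))$. This is the left-hand side.
\end{proof}

\subsection{Gluing on a 4-ball}
Give $\partial B^4$ its standard contact structure, and declare a standard
contact ball in it to be an outgoing end. This defines a cobordism
$\cB \colon \emptyset \to \sB$. By \eqref{S2}, the element $F_\cB(1)$ is the
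contact element of the standard ball, so it generates $\SFH(\sB) \cong \F$.

Let $\cW \colon M_0 \to M_1$ be a cobordism of balanced sutured manifolds, and
let $L$ and $L'$ be Legendrian knots in the interiors of the vertical boundaries
of $\cW$ and $\cB$, respectively. Their standard neighborhoods $\nu(L)$ and
$\nu(L')$ have convex boundary, with two dividing curves that give the contact
framing. Glue $\cB$ to $\cW$ by an orientation-reversing diffeomorphism
$\nu(L) \to \nu(L')$ that matches the oriented dividing sets. The result is a
cobordism
\[
\cW \cup \cB \colon M_0 \to M_1 \sqcup \sB,
\]
whose vertical boundary is the union of the two contact knot exteriors.

\begin{lem}\label{lem:ball}
Under the identification $\SFH(\sB) \cong \F$, we have
$F_{\cW \cup \cB} = F_\cW$.
\end{lem}

\begin{proof}
Let $\sH$ be the solid torus with two longitudinal sutures. It is a product
sutured manifold, so $\SFH(\sH) \cong \F$. Regarding $\nu(L)$ as an outgoing
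end, rather than as part of the vertical boundary, turns $\cW$ into a cobordism
$\cW^\circ \colon M_0 \to M_1 \sqcup \sH$. Regarding $\nu(L')$ as an incoming
end turns $\cB$ into $\cB^\circ \colon \sH \to \sB$. We have
\[
\cW \cup \cB = (\sId_{M_1} \sqcup \cB^\circ) \circ \cW^\circ
\quad \text{and} \quad
\cW = (\sId_{M_1} \sqcup \cP) \circ \cW^\circ,
\]
where $\cP \colon \sH \to \emptyset$ is a collar of $\nu(L)$ in $\cW$. Up to
diffeomorphism, $\cP$ depends on neither $\cW$ nor $L$.

Both $F_{\cB^\circ}$ and $F_\cP$ are linear maps $\F \to \F$, so by \eqref{S1}
it suffices to see that they are non-zero. This holds because the non-zero map
$F_\cB$ factors through each of them. For $\cP$, take $\cW = \cB$ in the second
decomposition. For $\cB^\circ$, note that $\cB$ is a collar of $\nu(L')$, viewed
as a cobordism $\emptyset \to \sH$, followed by $\cB^\circ$.
\end{proof}

\section{Background on the Ozsv\'ath--Szab\'o cobordism maps}
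\label{sec:closed}

\subsection{Manifolds with boundary}
Let $V$ be a compact 4-manifold with non-empty, connected boundary. After
removing a ball, we view it as a cobordism from $-\partial V$ to $S^3$. (The
cobordism maps also require a path between the basepoints, but the ball together
with such a path is unique up to isotopy.) Write $\langle x, \Theta_+ \rangle$
for the coefficient of the lowest generator $\Theta_+$ in $x \in \HF^+(S^3)$.
For $\omega \in H^2(V,\partial V;\R)$ and $y \in \HF^+(-\partial V)$, define
\[
G_{V;\omega}(y) := \sum_{\frs \in \Spin^c(V)}
\langle F^+_{V,\frs}(y), \Theta_+ \rangle \cdot
z^{\frac12 \langle c_1(\frs) \cup \omega, [V,\partial V] \rangle} \in \F[\R].
\]
The sum is finite by \cite[Theorem~3.3]{OSTriangles}.

By conjugation invariance \cite[Theorem~3.6]{OSTriangles}, there is an
automorphism $J$ of $\HF^+(-\partial V)$, depending only on $\partial V$, such
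that $F^+_{V,\frs} = F^+_{V,\bar{\frs}} \circ J$. Hence
\begin{equation}\label{eq:conjugation}
G_{V;\omega}(y) = \overline{G_{V;\omega}(Jy)},
\end{equation}
where the bar denotes the substitution $z \mapsto z^{-1}$. We call
$P \in \F[\R]$ \emph{symmetric} if $P = \overline{P}$.

\subsection{Cutting along a 3-torus}
Let $\Lambda \supset \F[\R]$ be the Novikov field in the variable $z$, and write
$\doteq$ for equality up to an overall factor $z^x$ with $x \in \R$. Ozsv\'ath
and Szab\'o \cite[Section~3.1]{OSGenus} associate a twisted group
$\HF^+(N;\Lambda_\tau)$ to a closed 2-form $\tau$ on a closed 3-manifold $N$. It
equals $\HF^+(N) \otimes \Lambda$ when $\tau = 0$. A closed 2-form $\omega$ on a
cobordism $W$ gives a $\Lambda$-linear map $F^+_{W;\omega}$, in which each
holomorphic triangle is weighted by $z$ raised to its $\omega$-area. We need two
known facts about these.

\begin{thm}\label{thm:gluing}
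Suppose that $V = Q \cup W$, where $Q$ is a cobordism from $-\partial V$ to
$-\T^3$ and $W$ is a cobordism from $-\T^3$ to $S^3$, both connected. Let
$\omega$ be a closed 2-form on $V$ that vanishes near $\partial V$ and $S^3$,
such that $\tau = \omega|_{\T^3}$ represents a non-zero integral class.
\begin{enumerate}
\item\label{gluing-1} There is an isomorphism
$\HF^+(-\T^3;\Lambda_\tau) \cong \Lambda$.
\item\label{gluing-2} As maps from $\HF^+(-\partial V)$ to $\Lambda$,
\[
G_{V;\omega} \doteq \bigl\langle
\bigl(F^+_{W;\omega|_W} \circ F^+_{Q;\omega|_Q}\bigr)(-), \Theta_+ \bigr\rangle.
\]
\end{enumerate}
\end{thm}

For part~\eqref{gluing-1}, see \cite[Theorem~10.1]{JabukaMark},
\cite[Theorem~1.3]{AiPeters}, and \cite{Wu}. Part~\eqref{gluing-2} is the twisted
composition law \cite[Theorem~3.9]{OSTriangles} for the maps of \cite{OSGenus};
see also \cite[Section~2.1]{AiPeters} and \cite[Theorem~7]{GH}. That law
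identifies the composite with $F^+_{V;\omega}$, and
\[
F^+_{V;\omega} \doteq \sum_{\frs \in \Spin^c(V)}
z^{\frac12 \langle c_1(\frs) \cup \omega, [V,\partial V] \rangle} \cdot
F^+_{V,\frs}.
\]
Up to the normalization of the exponent, this last formula is stated in
\cite[Section~3.1]{OSGenus} when the ends are homology spheres. It holds
whenever $\omega$ vanishes near the ends, for the same reason: the 2-chains of
two triangles with $\Spin^c$ structures $\frs$ and $\frs'$ differ by a relative
cycle dual to $\frs - \frs'$, so their $\omega$-areas differ by
$\langle (\frs - \frs') \cup \omega, [V,\partial V] \rangle$.

\subsection{The mixed invariants}
Let $X$ be closed with $b_2^+(X) \ge 2$, and let $\Sigma \subset X$ be a
connected surface of positive square, with tubular neighborhood $W_1$ and
exterior $V$. Then $\partial W_1$ is an admissible cut
\cite[Example~8.4]{OSTriangles}. In particular, $\Spin^c$ structures on $X$
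correspond bijectively to pairs of $\Spin^c$ structures on $W_1$ and $V$ that
agree on $\partial W_1$.

For each $\frt \in \Spin^c(W_1)$, the image under $F^-_{W_1,\frt}$ of the top
generator of $\HF^-(S^3)$ has the form $\delta(\theta_\frt)$, where
$\theta_\frt \in \HF^+(\partial W_1,\frt|_{\partial W_1})$ and
$\delta \colon \HF^+ \to \HF^-$ is the connecting homomorphism. By definition
\cite[Sections~8 and~9]{OSTriangles},
\begin{equation}\label{eq:mixed}
\Phi_{X,\frs} = \langle F^+_{V,\frs|_V}(\theta_\frt), \Theta_+ \rangle,
\quad \text{where } \frt = \frs|_{W_1}.
\end{equation}

\section{The concordance surgery formula}
\label{sec:proof}

\subsection{The topology of concordance surgery}
\label{sec:topology}
Let $\mu$ and $\lambda$ be a meridian and a Seifert longitude of $K$ on
$\partial E$. The exterior of the decorated concordance is a sutured cobordism
$\cW(\cC)$ from $Y(K)$ to itself, and $\Fh_\cC = F_{\cW(\cC)}$. Its vertical
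boundary is the normal circle bundle of $A$, with the $S^1$-invariant contact
structure determined by the two arcs \cite[Definition~4.9]{JCob}. The decorated
annulus is a product, and the Seifert framings of its ends extend over it. We
may therefore identify this contact manifold with the vertical boundary
$I \times \partial E$ of $\sId_{Y(K)}$. This gives an identification
\[
\partial W_\cC = S^1 \times \mu \times \lambda =: \T^3.
\]

Let $\cC_0$ be the product concordance of the unknot in $S^3$. Then
$W_0 := W_{\cC_0}$ is $T \times D^2$, where $T = S^1 \times \mu$ and
$\partial D^2 = \lambda$. We orient $T$ to meet Seifert surfaces positively.
Whenever $W_0$ lies in the interior of a 4-manifold $V$, we write $V_\cC$ for
the result of replacing $W_0$ with $W_\cC$, using the identity of $\T^3$. Thus
$V_{\cC_0} = V$. Every diffeomorphism of $\T^3$ that preserves $\pm[\lambda]$
extends over $W_0$. Hence each manifold $X_\cC$ in Theorem~\ref{thm:main} arises
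in this way, for a suitable identification of $\nu(T)$ with $W_0$.

The exterior of $A$ has the homology of a circle, generated by $\mu$, so the
inclusion $S^1 \times \mu \to W_\cC$ is a homology equivalence. Since $\lambda$
is null-homologous in $W_\cC$ and $W_0$ is a $K(\Z^2,1)$, the identity of a
collar of $\T^3$ extends to a smooth map $f \colon W_\cC \to W_0$. Extending it
by the identity gives a degree one homology equivalence
$f \colon V_\cC \to V$. We use $f$ to identify the homology and cohomology of
$V_\cC$ with those of $V$. This preserves intersection numbers.

For closed $X$, it also preserves $w_2$, by Wu's formula. The base $\Spin^c$
structure on $X_\cC$ corresponding to $\frs_0$ is one with the same first Chern
class. This determines it up to torsion, which does not affect
$\Phi_{X_\cC;\bb}$.

\subsection{A model computation}
The next proposition is the heart of the proof. It involves no twisted
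coefficients.

\begin{prop}\label{prop:model}
There exist a compact 4-manifold $V$ with non-empty, connected boundary and
$W_0 \subset \Int(V)$, a class $\omega \in H^2(V,\partial V;\R)$ with
$\langle \omega,[T] \rangle = 1$, an element $c \in \HF^+(-\partial V)$, and an
integer $k$, such that
\[
G_{V_\cC;\omega}(c) = z^k \cdot \Lef_z(\cC)
\]
for every self-concordance $\cC$ of every knot in an integer homology sphere.
\end{prop}

\begin{proof}
Set $M = Y(K)$. The vertical boundary of
$\sCap \colon M \sqcup -M \to \emptyset$ is $I \times \partial E$, where
$\{0\} \times \partial E = \partial M$. In its interior, choose a Legendrian
knot $L$ isotopic to $\{\tfrac12\} \times \lambda$. In the exterior of $L$,
choose an annulus from $\{0\} \times \lambda$ to a longitude $\ell$ of $L$. Let
$m \in \Z$ be the contact framing of $L$ relative to $\ell$. Choose a Legendrian
knot $L'$ in the vertical boundary of $\cB$ with Thurston--Bennequin number
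$-m$; a suitably stabilized positive torus knot will do. Form
\[
\sCap' := \sCap \cup \cB \colon M \sqcup -M \to \sB,
\]
and let $Z'$ be its vertical boundary. The gluing map matches the contact
framings and reverses orientation, so it takes $\ell$ to the Seifert longitude
of $L'$. The annulus and a Seifert surface of $L'$ therefore form an orientable
surface $S' \subset Z'$ with boundary $\{0\} \times \lambda$. We make all of
these choices once and for all, independently of $Y$, $K$, and $\cC$.

Let
\[
\cW_1 := (\cW(\cC) \sqcup \sId_{-M}) \circ \sCup \colon
\emptyset \to M \sqcup -M.
\]
The 4-manifold underlying $\sCap' \circ \cW_1$ is $W_\cC \cup_{\nu(L)} B^4$.
After inserting a collar of $\T^3$, this is $V_\cC$ for
$V := W_0 \cup_{\nu(L)} B^4$. As in \eqref{S2}, write
$(M \sqcup -M) \cup -Z' = N(1)$. A push-in of $N$ divides $V_\cC$ into
cobordisms $V_1 \colon {-\partial V} \to N$ and $V_2 \colon N \to S^3$.

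A Seifert surface $S \subset M$ and the surface $S'$ together form a closed
surface $\Sh \subset N$, which we orient like $S$. By the Mayer--Vietoris
sequence, $[T]$ and $[\Sh]$ form a basis of $H_2(V_\cC)$. We have
$T \cdot T = 0$ and $T \cdot \Sh = 1$. Moreover, $\Sh \cdot \Sh = 0$, since
$\Sh$ lies in the hypersurface $N$. These intersection numbers determine
$[\Sh]$, so its image in $H_2(V)$ is independent of $\cC$. We set
$\omega := \PD[\Sh]$.

Let $\Gamma \colon \SFH(M) \otimes \SFH(-M) \to \HFh(N)$ be the gluing map of
$Z'$. Applying \eqref{S2} to $\sCap'$ and to $(\sCap')^b \circ \cW_1$, and using
\eqref{S1}, we obtain
\begin{equation}\label{eq:two-halves}
F_{\sCap'} = \Fh_{V_2} \circ \Gamma \quad \text{and} \quad
\Gamma\bigl(F_{\cW_1}(1)\bigr) = \Fh_{V_1}(\hat{c}).
\end{equation}
Here $\hat{c} \in \HFh(-\partial V)$ is the contact element of the vertical
boundary of $(\sCap')^b \circ \cW_1$. That contact manifold does not depend on
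$\cC$, and hence neither does $\hat{c}$.

Next, let $\rho_j$ be the projection of $\HFh(N)$ onto the summands of those
$\fru \in \Spin^c(N)$ with $\langle c_1(\fru),[\Sh] \rangle = 2j$. If $\fru$ is
obtained by gluing as in \eqref{S3}, then this Chern number is the sum of a
relative Chern number over $S$ and one over $S'$. By
equation~\eqref{eq:alexander}, the first is twice the Alexander grading in the
factor $\SFH(M)$. The second is a constant $2k$ that depends only on the contact
manifold $Z'$ and on $S'$. Hence
\begin{equation}\label{eq:projections}
\rho_{i+k} \circ \Gamma = \Gamma \circ (\pi_i \otimes \id).
\end{equation}

For each $i \in \Z$, we now have
\begin{align*}
\sum_{\substack{\frs \in \Spin^c(V_\cC) \\
\langle c_1(\frs),[\Sh] \rangle = 2(i+k)}} \Fh_{V_\cC,\frs}(\hat{c})
&= \bigl(\Fh_{V_2} \circ \rho_{i+k} \circ \Fh_{V_1}\bigr)(\hat{c}) \\
&= \bigl(F_{\sCap'} \circ (\pi_i \otimes \id) \circ F_{\cW_1}\bigr)(1) \\
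&= \bigl(F_{\sCap} \circ ((\pi_i \circ \Fh_\cC) \otimes \id) \circ
   F_{\sCup}\bigr)(1) \\
&= \tr(\pi_i \circ \Fh_\cC).
\end{align*}
The first equality is the untwisted composition law
\cite[Theorem~3.4]{OSTriangles}. The second follows from
equations~\eqref{eq:two-halves} and~\eqref{eq:projections}, the third from
Lemma~\ref{lem:ball} and \eqref{S1}, and the fourth from Lemma~\ref{lem:trace}.

Finally, the natural map $\HFh \to \HF^+$ commutes with the cobordism maps, and
sends the generator of $\HFh(S^3)$ to $\Theta_+$. So we can take $c$ to be the
image of $\hat{c}$.
\end{proof}

\subsection{The formula for manifolds with boundary}
Because the twisted Floer homology of $\T^3$ has rank one, a single example
determines the effect of the surgery in general.

\begin{prop}\label{prop:relative}
The polynomial $\Lef_z(\cC)$ is symmetric. Furthermore, let $V$ be any compact
4-manifold with non-empty, connected boundary and $W_0 \subset \Int(V)$, and let
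$\omega \in H^2(V,\partial V;\R)$ satisfy $\langle \omega,[T] \rangle = 1$. Then
\[
G_{V_\cC;\omega} = \Lef_z(\cC) \cdot G_{V;\omega}.
\]
\end{prop}

\begin{proof}
Fix a 2-form on $T$ of integral one that vanishes on a disk. Let $\omega_0$ be
its pull-back to $W_0$, and set $\omega_\cC := f^*\omega_0$. Both restrict to
the same form $\tau$ on $\T^3$. The ball that we remove from $W_\cC$ is taken
outside the support of $\omega_\cC$. As $H^2(W_0;\R) \cong \R$, we can represent
$\omega$ by a form that equals $\omega_0$ on $W_0$ and vanishes near
$\partial V$. On $V_\cC$, we use its pull-back under $f$.

Let $Q = V \setminus \Int(W_0)$, and fix an isomorphism
$\HF^+(-\T^3;\Lambda_\tau) \cong \Lambda$. Then $F^+_{Q;\omega|_Q}$ becomes a
map $g \colon \HF^+(-\partial V) \to \Lambda$ that is independent of $\cC$.
Similarly, $\langle F^+_{W_\cC;\omega_\cC}(-), \Theta_+ \rangle$ becomes
multiplication by a scalar $p_\cC \in \Lambda$ that is independent of
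$(V,\omega)$. By Theorem~\ref{thm:gluing},
\[
G_{V_\cC;\omega} \doteq p_\cC \cdot g \quad \text{and} \quad
G_{V;\omega} \doteq p_{\cC_0} \cdot g.
\]
Apply this to the model of Proposition~\ref{prop:model}. Since
$\Lef_z(\cC_0) = 1$, we get $p_\cC \cdot g(c) \doteq \Lef_z(\cC)$ and
$p_{\cC_0} \cdot g(c) \doteq 1$. Hence
$p_\cC \doteq \Lef_z(\cC) \cdot p_{\cC_0}$. Consequently, for every $(V,\omega)$
there is an $x \in \R$ such that
\[
G_{V_\cC;\omega} = P \cdot G_{V;\omega}, \quad \text{where }
P = z^x \cdot \Lef_z(\cC).
\]

It remains to remove the factor $z^x$. We may assume that $\Lef_z(\cC) \neq 0$.
If $G_{V;\omega}(y) \neq 0$ for some $y$, then $P$ is symmetric, because
equation~\eqref{eq:conjugation} for $V_\cC$ and $V$ gives
\[
P \cdot G_{V;\omega}(y) = \overline{G_{V_\cC;\omega}(Jy)}
= \overline{P} \cdot \overline{G_{V;\omega}(Jy)}
= \overline{P} \cdot G_{V;\omega}(y).
\]
In the model, evaluating at $c$ shows that $G_{V;\omega} \neq 0$ and
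$P = \Lef_z(\cC)$. So $\Lef_z(\cC)$ is symmetric. For a general $(V,\omega)$,
there is nothing to prove if $G_{V;\omega} = 0$. Otherwise, $\Lef_z(\cC)$ and
$z^x \cdot \Lef_z(\cC)$ are both non-zero and symmetric, which forces $x = 0$.
\end{proof}

\subsection{Closed 4-manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reversing the orientation of $T$ and the sign of $b_1$ replaces $z_1$ with
$z_1^{-1}$ in $\Phi_{X;\bb}$ and $\Phi_{X_\cC;\bb}$. Since $\Lef_z(\cC)$ is
symmetric, we may assume that $T$ is oriented as in Section~\ref{sec:topology}.

As $[T]$ is a non-zero class of square zero, the intersection form on
$[T]^\perp/\langle [T] \rangle$ has positive index $b_2^+(X) - 1 \ge 1$. So
there is a connected surface $\Sigma \subset X$ with $\Sigma \cdot \Sigma > 0$
and $\Sigma \cdot T = 0$. By tubing along $T$, we can make $\Sigma$ disjoint
from $T$, and hence from $W_0$. Let $W_1$ be a small tubular neighborhood of
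$\Sigma$, with exterior $V$. Then $X = W_1 \cup V$ and $X_\cC = W_1 \cup V_\cC$.

Choose $t_2,\dots,t_n \in \R$, and set $b = b_1 + t_2 b_2 + \dots + t_n b_n$.
Write $b = r \cdot \PD[\Sigma] + b'$, where $r \in \R$ and
$\langle b',[\Sigma] \rangle = 0$. Then $b'$ vanishes on $W_1$, so it is the
image of a class $\omega \in H^2(X,W_1;\R) \cong H^2(V,\partial V;\R)$, and
$\langle \omega,[T] \rangle = 1$. By equation~\eqref{eq:mixed},
\[
\sum_{\frs \in \Spin^c(X)} \Phi_{X,\frs} \cdot
z^{\frac12 \langle c_1(\frs) \cup b, [X] \rangle}
= \sum_{\frt \in \Spin^c(W_1)}
z^{\frac{r}{2} \langle c_1(\frt),[\Sigma] \rangle} \cdot
G_{V;\omega}(\theta_\frt),
\]
with finitely many non-zero terms on each side. The same formula holds for
$X_\cC$ and $V_\cC$, with the same elements $\theta_\frt$. By
Proposition~\ref{prop:relative}, passing from $X$ to $X_\cC$ therefore
multiplies the left-hand side by $\Lef_z(\cC)$.

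Now divide by $z^{\frac12 \langle c_1(\frs_0) \cup b,[X] \rangle}$, and recall
that $c_1(\frs) - c_1(\frs_0) = 2(\frs - \frs_0)$. We find that the identity
\[
\Phi_{X_\cC;\bb} = \Lef_{z_1}(\cC) \cdot \Phi_{X;\bb}
\]
holds after substituting $z_1 = z$ and $z_i = z^{t_i}$ for $i > 1$. Only
finitely many monomials occur on the two sides, and they remain distinct under
this substitution when $t_2,\dots,t_n$ are generic. So the identity itself
holds.
\end{proof}

\end{document}
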